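\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The ``good'' Boussinesq equation on the half-line]{Sharp well-posedness and optimal nonlinear smoothing for the ``good'' Boussinesq equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
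We prove that the ``good'' Boussinesq equation on the half-line is locally well-posed in $H^s$ for $-\frac12\le s<\frac92$ and ill-posed for $s<-\frac12$. The previous threshold, due to Compaan and Tzirakis, was $s>-\frac14$. At $s=-\frac12$ the data must satisfy a nonlocal compatibility condition at the corner, which cannot be dropped. We also find the exact range of nonlinear smoothing: the solution differs from the linear one by a term that gains $a$ derivatives, uniformly for bounded data, if and only if $a\le\frac12$ and $s+a<\frac92$. Uniqueness holds among all solutions whose nonlinear part is bounded in $L^2$, and is therefore unconditional for $s\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ``good'' Boussinesq equation with Dirichlet and Neumann data on the half-line:
\begin{equation}\label{eq:B}
\begin{cases}
u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0,\qquad x>0,\ t>0,\\
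u(0,t)=h_1(t),\qquad u_x(0,t)=h_2(t),\\
u(x,0)=f(x),\qquad u_t(x,0)=g(x).
\end{cases}
\end{equation}
The data $d=(f,g,h_1,h_2)$ may be real or complex, and belong to
\[
\cH^s=H^s(\R^+)\times H^{s-2}(\R^+)\times H^{\frac{2s+1}4}(\R^+)\times H^{\frac{2s-1}4}(\R^+).
\]
Here $H^r(\R^+)$ is the space of restrictions of elements of $H^r(\R)$. We write $\wt H^r$ for the elements of $H^r(\R)$ supported in $[0,\infty)$. Initial velocities of the form $g=G_x$ with $G\in H^{s-1}$, as in \cite{CT,F}, are a special case.

On the whole line the local theory is complete. Linares \cite{L} treated $s=0$, Farah \cite{F} reached $s>-\frac14$, and Kishimoto and Tsugawa \cite{KT} reached $s>-\frac12$. Kishimoto \cite{K} proved well-posedness at $s=-\frac12$ and ill-posedness below it; see \cite{O} for norm inflation. Small solutions at the endpoint are now known to be global \cite{HG,CS}. On the circle, Oh and Stefanov \cite{OS} proved smoothing of order $\min\{1+2s,\frac12\}$ for $s>-\frac38$.

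On the half-line, Xue \cite{X,X2} obtained well-posedness down to $L^2$, and Himonas and Mantzavinos \cite{HM} treated \eqref{eq:B} for $s>\frac12$ by the unified transform. Agarwal and Mantzavinos \cite{AM} recently handled Robin data for $s\ge0$. To our knowledge the best result for \eqref{eq:B} is that of Compaan and Tzirakis \cite{CT}. They proved local well-posedness for $-\frac14<s<\frac52$, $s\ne\frac12,\frac32$, with smoothing of any order
\[
a<\min\{\tfrac12,\ s+\tfrac12,\ \tfrac52-s\},
\]
and they suggested that well-posedness should extend to $s=-\frac12$. We settle this question and determine the optimal smoothing. Two definitions are needed. Put $\Omega_T=\R^+\times(0,T)$ and $u^\theta(x)=\int u(x,t)\theta(t)\,dt$.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:B} on $[0,T]$ is a function
\[
u\in C([0,T];H^{-\frac12}(\R^+))\cap C^1([0,T];H^{-\frac52}(\R^+)),
\]
square integrable on bounded subsets of $\Omega_T$, which satisfies the equation in the sense of distributions, takes the initial values $f,g$, and obeys $u^\theta(0)=\lb h_1,\theta\rb$ and $(u^\theta)'(0)=\lb h_2,\theta\rb$ for all $\theta\in C_c^\infty(0,T)$. Solutions of the linear problem are defined in the same way.
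\end{definition}

The boundary conditions make sense because the equation forces $(u^\theta)''\in L^1_{\rm loc}[0,\infty)$. Fix an even smooth function $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $W_R^t$ be the linear propagator on $\R$.

\begin{definition}\label{def:comp}
We call $d\in\cH^s$ compatible if there are extensions $f^e\in H^s(\R)$, $g^e\in H^{s-2}(\R)$ of $f,g$, and $k_1\in\wt H^{\frac{2s+1}4}$, $k_2\in\wt H^{\frac{2s-1}4}$, such that
\[
h_j=p_j+k_j\ \text{ on }\R^+,\qquad p_j(t)=\eta(t)\,\partial_x^{j-1}W_R^t(f^e,g^e)\big|_{x=0},\qquad j=1,2.
\]
The compatible data form the space $\cD^s$, normed by the infimum of the sum of the norms of $f^e,g^e,k_1,k_2$.
\end{definition}

For $-\frac12<s<\frac12$ all data are compatible. For larger $s\notin\mathbb Z+\frac12$ the definition reduces to the usual matching conditions at the corner. At $s=-\frac12$ it is enough that $g$ and $h_2$ be restrictions of elements of $\wt H^{-5/2}$ and $\wt H^{-1/2}$, with $f\in H^{-1/2}(\R^+)$ and $h_1\in L^2(\R^+)$ arbitrary. These facts are proved in Lemma \ref{compat}. For compatible data the linear problem has a unique solution on $[0,1]$, which we denote by $W_0^t(d)$.

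\begin{theorem}\label{main}
Let $-\frac12\le s<\frac92$ and $d\in\cD^s$ with $\|d\|_{\cD^{-1/2}}\le R$. Put $T=c(1+R)^{-2}$, where $c>0$ is an absolute constant. Then \eqref{eq:B} has a solution $u$ on $[0,T]$ with
\begin{gather*}
u\in C([0,T];H^s(\R^+))\cap C^1([0,T];H^{s-2}(\R^+)),\\
u\in C_b([0,\infty);H^{\frac{2s+1}4}(0,T)),\qquad u_x\in C_b([0,\infty);H^{\frac{2s-1}4}(0,T)).
\end{gather*}
Whenever $a\le\frac12$ and $s+a<\frac92$,
\begin{equation}\label{eq:smooth}
u-W_0^t(d)\in C([0,T];H^{s+a}(\R^+)).
\end{equation}
In all of these norms the dependence on $d$ is Lipschitz on bounded subsets of $\cD^s$. Moreover, $u$ is the only solution with $u-W_0^t(d)\in L^\infty(0,T;L^2(\R^+))$.
\end{theorem}

Thus the full half derivative is gained even at $s=-\frac12$, and it is not lost at $s=\frac52$. For $s\ge0$ the solution is unique in $C([0,T];H^s)$ with no auxiliary condition. We do not treat $s\ge\frac92$, where the corner conditions become nonlinear. The next theorem shows that the lower bound on $s$, the range of $a$, and the endpoint compatibility condition are all sharp.

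\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $s<-\frac12$ and $M\ge1$. There are a time $t\in(0,1/M)$ and data $d_N=(f_N,g_N,0,0)$, with $f_N,g_N\in C_c^\infty(\R^+)$ and $d_N\to0$ in $\cH^s$, whose solutions exist on $[0,t]$ and satisfy
\[
\liminf_{N\to\infty}\|u_N(t)\|_{H^s(\R^+)}>0,\qquad \liminf_{N\to\infty}\|\partial_tu_N(t)\|_{H^{s-2}(\R^+)}\ge M.
\]
\item[(b)] Let $-\frac12\le s<\frac92$, and suppose that $a>\frac12$ or $s+a\ge\frac92$. There are no $r,T>0$ for which $d\mapsto u-W_0^t(d)$ sends the ball $\|d\|_{\cD^s}\le r$ into a bounded subset of $C([0,T];H^{s+a}(\R^+))$.
\item[(c)] The linear problem with data $d\in\cH^{-1/2}$ has a solution on some time interval if and only if $d\in\cD^{-1/2}$. There are arbitrarily small $d\in\cH^{-1/2}$ for which \eqref{eq:B} has no solution on any time interval.
\end{enumerate}
\end{theorem}

We keep the framework of \cite{CT}, which goes back to \cite{BSZ,ET}: the data are extended to the line, and the boundary values are corrected by a Laplace transform formula. The obstacle at $s=-\frac14$ is the interaction of two high frequencies which produces a low one. The estimates of \cite{CT,F} treat the equation as a pair of first order equations, and so divide by $\lb|\tau|-\xi^2\rb\lb\xi\rb^2$. We divide instead by the full symbol, of size $\lb|\tau|-\xi^2\rb\lb|\tau|+\xi^2\rb$. This is much larger for the bad interaction, where $|\tau|\gg\xi^2$. The restriction norm is placed on $u$ alone, and $u_t$ is controlled by a separate $L^2_\xi L^1_\tau$ norm.

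The idea of modifying the weights in Bourgain's spaces \cite{Bou} is due to Bejenaru and Tao \cite{BT}. Our capped modulation weight is modeled on the spaces of \cite{KT,K}, where the rescaling that we use and the mechanism behind Theorem \ref{sharp}(a) also appear. We extend the boundary operator to $x<0$ with vanishing moments. Cavalcante \cite{Cav} recently used such an extension for KdV on the half-line at $s=-\frac34$; see also \cite{LY} for extensions adapted to low regularity.

Section \ref{notation} introduces the spaces, Section \ref{linear} derives the integral equation, and Section \ref{estimates} lists the a priori estimates. Theorem \ref{main} is proved in Sections \ref{local} and \ref{uniqueness}, and Theorem \ref{sharp} in Section \ref{sharpness}. The estimates are established in Section \ref{proofs}. The Appendix contains the proofs of the lemmas on the linear problem.

\section{Notation \& Function Spaces}\label{notation}

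A hat denotes the Fourier transform, $\lb\xi\rb=(1+\xi^2)^{1/2}$, and $\chi$ is the characteristic function of $[0,\infty)$. The letters $K,L,N$ stand for dyadic numbers $\ge1$. To allow for rescaling we work with
\[
\cL=\partial_t^2-\eps^2\partial_x^2+\partial_x^4,\qquad \phi(\xi)=\sqrt{\eps^2\xi^2+\xi^4},\qquad 0<\eps\le1.
\]
Implicit constants never depend on $\eps$, and Definition \ref{def:comp} refers to $\eps=1$. We have $0\le\phi(\xi)-\xi^2\le\frac12$ and
\[
W_R^t(f,g)=\cos(t\phi(D))f+\frac{\sin(t\phi(D))}{\phi(D)}g.
\]

Fix $b=\frac35$ and set
\[
\varrho=(1+\xi^2+|\tau|)^{1/2},\qquad \lambda=1+\bigl||\tau|-\xi^2\bigr|,\qquad \omega=\min\{\lambda^b,\varrho\}.
\]
These weights satisfy
\begin{equation}\label{eq:weights}
\lambda\le\varrho^2\le\lambda+2\xi^2,\qquad \varrho^2\lesssim\lambda\min\{\lb\xi\rb^2,\lb\tau\rb\},\qquad \lambda^{1/2}\le\omega.
\end{equation}
For fixed $\xi$ the set $\{\tau:\lambda\le L\}$ has measure $\lesssim L$. For fixed $\tau$ the set $\{\xi:\varrho\approx N,\ \lambda\le L\}$ has measure $\lesssim L/N$, since $L\ll N^2$ forces $|\xi|\approx N$. Also, $\lambda\approx\varrho^2$ when $\varrho^2\gg\lb\tau\rb$. Summing dyadically gives
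\begin{equation}\label{eq:sections}
\int\frac{d\tau}{\lambda^{2b}}+\int\frac{\varrho\,d\xi}{\lambda^{2b}}\lesssim1,\qquad
\int_{\varrho\approx N}\frac{d\tau}{\omega^2}+N\int_{\varrho\approx N}\frac{d\xi}{\omega^2}\lesssim1.
\end{equation}

For functions on $\R_x\times\R_t$ define
\begin{gather*}
\|u\|_{Z^s}=\bigl\|\varrho^{s+1}\lb\xi\rb^{-1}\omega\,\wh u\bigr\|_{L^2_{\xi,\tau}},\\
\|u\|_{A^s}=\bigl\|\lb\xi\rb^{s-2}\varrho^2\,\wh u\bigr\|_{L^2_\xi L^1_\tau},\qquad
\|u\|_{B^s}=\bigl\|\lb\tau\rb^{\frac{2s-1}4}\varrho\,\wh u\bigr\|_{L^2_\tau L^1_\xi},
\end{gather*}
and let $Y^s=Z^s\cap A^s\cap B^s$. We write $Z^s(\Omega_T)$ and $Y^s(\Omega_T)$ for the spaces of restrictions. The following properties will be used without comment.
\begin{itemize}
\item The $A^s$ norm controls $(u,u_t)$ in $C_t(H^s_x\times H^{s-2}_x)$. The $B^s$ norm controls $(u,u_x)$ in $C_x(H_t^{\frac{2s+1}4}\times H_t^{\frac{2s-1}4})$.
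\item Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on each space, because a shift of $\tau$ by $\tau'$ changes each weight by a factor at most $C\lb\tau'\rb^C$.
\item If $\wh u$ is supported in $\{\xi^2\lesssim\lb\tau\rb\}$, then $\|u\|_{B^s}\lesssim\|u\|_{Z^s}$, by Cauchy--Schwarz and \eqref{eq:sections}.
\item $Z^{-1/2}\subset L^2_tH^{-1/2}_x$ and $Z^{-1/2}\subset L^\infty_xL^2_t+L^2_{x,t}$. The second inclusion follows from the previous item, since the weight is $\gtrsim1$ where $\xi^2\gg\lb\tau\rb$. In particular, products of elements of $Z^{-1/2}$ are locally integrable tempered functions.
\end{itemize}

We also need a classical fact (\cite[Chapter 1, \S11]{LM}, and duality for $r<0$).

\begin{lemma}\label{char}
Let $r>-\frac12$, $r\notin\mathbb Z+\frac12$. If $h\in H^r(\R^+)$ and $h^{(j)}(0)=0$ for all integers $0\le j<r-\frac12$, then $\|\chi h\|_{H^r(\R)}\lesssim\|h\|_{H^r(\R^+)}$.
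\end{lemma}

\section{The Linear Problem and the Integral Equation}\label{linear}

We start with zero initial data. Put $\mu=1+i\tau$ and
\[
\alpha_\pm=\tfrac12\Bigl(\sqrt{2\mu+\eps^2}\pm i\sqrt{2\mu-\eps^2}\Bigr).
\]
For $k_1,k_2$ in Sobolev spaces and supported in $[0,\infty)$, let $\wt k_j(\mu)$ be their Laplace transforms. Fix a Schwartz function $\Theta$ with $\Theta(y)=e^{-y}$ for $y\ge0$ and $\int y^j\Theta(y)\,dy=0$ for $j=0,1,2$. Define, for all $(x,t)\in\R^2$,
\begin{equation}\label{eq:Wb}
\begin{gathered}
W_b^t(k_1,k_2)=\frac1{2\pi}\sum_\pm\int_\R e^{\mu t}c_\pm(\tau)E_\pm(x,\tau)\,d\tau,\\
c_\pm=\mp\frac{\alpha_\mp\wt k_1+\wt k_2}{\alpha_+-\alpha_-},\qquad E_\pm=e^{-ix\Im\alpha_\pm}\,\Theta(x\Re\alpha_\pm).
\end{gathered}
\end{equation}

\begin{lemma}\label{explicit}
We have $\Re\alpha_\pm>0$. For $x>0$, the distribution $w=W_b^t(k_1,k_2)$ satisfies $\cL w=0$ and vanishes for $t<0$. Its boundary values are $w(0,\cdot)=k_1$ and $w_x(0,\cdot)=k_2$.
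\end{lemma}

The next lemma gives uniqueness for the linear problem. Its content is that no boundary data can be hidden at the corner.

\begin{lemma}\label{linuniq}
Let $w\in L^2((-\infty,T);H^{-1/2}(\R^+))$ vanish for $t<0$ and satisfy $\cL w=0$ in $\R^+\times(-\infty,T)$. Then $\gamma_j(\theta)=\partial_x^{j-1}w^\theta(0)$, $j=1,2$, are distributions on $(-\infty,T)$. If $\gamma_1=0$ on $(0,T)$, then $\gamma_2\in H^{-1/2}_{\rm loc}(-\infty,T)$. If also $\gamma_2=0$ on $(0,T)$, then $w=0$.
\end{lemma}

The lemma applies to the difference of two solutions of a linear problem with the same forcing and the same data, extended by zero to $t<0$. Together with Lemmas \ref{free} and \ref{boundary} below, it shows that for $d\in\cD^s$, $s\ge-\frac12$,
\[
W_0^t(d)=W_R^t(f^e,g^e)+W_b^t(k_1,k_2)
\]
is the unique solution of the linear problem in $\Omega_1$. In particular it is independent of the choices made in Definition \ref{def:comp}.

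\begin{lemma}\label{compat}
Let $-\frac12<s<\frac92$, $s\notin\mathbb Z+\frac12$. Then $\cD^s$ is, with an equivalent norm, the subspace of $\cH^s$ defined by
\begin{gather*}
h_1(0)=f(0)\ \text{ if }s>\tfrac12,\qquad h_2(0)=f'(0)\ \text{ if }s>\tfrac32,\\
h_1'(0)=g(0)\ \text{ if }s>\tfrac52,\qquad h_2'(0)=g'(0)\ \text{ if }s>\tfrac72.
\end{gather*}
Moreover, restriction maps $H^{-1/2}(\R)\times\wt H^{-5/2}\times L^2(\R)\times\wt H^{-1/2}$ boundedly into $\cD^{-1/2}$.
\end{lemma}

These three lemmas are proved in the Appendix. Turning to the nonlinearity, let
\[
\wh{\cR F}=\frac{\xi^2\,\wh F}{\mu^2+\phi^2},\qquad\text{and note that}\quad |\mu^2+\phi^2|=\lb\tau-\phi\rb\lb\tau+\phi\rb\approx\lambda\varrho^2.
\]
Then $\cL(e^t\cR F)=-e^tF_{xx}$. The operator $\cR$ is convolution in time with $\chi(t)e^{-t}\xi^2\sin(t\phi)/\phi$, so it preserves support in $t\ge0$. For $u,v\in Z^{-1/2}$ put
\begin{equation}\label{eq:V}
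V_0=\eta e^t\,\cR(\eta e^{-t}uv),\qquad V=V_0-\eta W_R^t\bigl(V_0|_{t=0},\partial_tV_0|_{t=0}\bigr).
\end{equation}
For $|t|\le1$, $V$ is the Duhamel term on the line with forcing $-(uv)_{xx}$. Define
\begin{equation}\label{eq:K}
\cK(u,v)=V-\eta W_b^t(\chi q_1,\chi q_2),\qquad q_1=V|_{x=0},\quad q_2=V_x|_{x=0}.
\end{equation}
We will solve the equation $u=W_0^t(d)+\cK(u,u)$.

\section{A Priori Estimates}\label{estimates}

The following lemmas are proved in Section \ref{proofs}.

\subsection{Linear Estimates}

\begin{lemma}\label{free}
For every $s\in\R$, $\ \|\eta W_R^t(f,g)\|_{Y^s}\lesssim\|f\|_{H^s(\R)}+\|g\|_{H^{s-2}(\R)}$.
\end{lemma}

\begin{lemma}\label{boundary}
For $s\ge-\frac12$, $\ \|\eta W_b^t(k_1,k_2)\|_{Y^s}\lesssim\|k_1\|_{\wt H^{\frac{2s+1}4}}+\|k_2\|_{\wt H^{\frac{2s-1}4}}$.
\end{lemma}

\subsection{Nonlinear Estimates}

The main estimate is the following.

\begin{lemma}\label{bilinear}
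For every $s\ge-\frac12$, $\ \|\cR(uv)\|_{Y^{s+1/2}}\lesssim\|u\|_{Z^s}\|v\|_{Z^s}$.
\end{lemma}

\begin{lemma}\label{duhamel}
For $-\frac12\le s<4$,
\[
\|\cK(u,v)\|_{Y^{s+1/2}}\lesssim\|u\|_{Z^s}\|v\|_{Z^s}.
\]
In $\Omega_1$, $z=\cK(u,v)$ solves $\cL z=-(uv)_{xx}$ with zero initial and boundary data.
\end{lemma}

By Lemma \ref{linuniq}, the restriction of $\cK(u,v)$ to $\Omega_T$, $T\le1$, depends only on the restrictions of $u$ and $v$. Hence the same bound holds in the restriction spaces. The last estimate is used only for uniqueness.

\begin{lemma}\label{rough}
Let $u\in Z^{-1/2}$, and let $z\in L^\infty_tL^2_x$ have bounded support in time. If $F=uz$ or $F=z^2$, then $\cR F\in Z^{-1/2}\cap C_xL^2_t$.
\end{lemma}

\section{Local Theory: Proof of Theorem \ref{main}}\label{local}

Replace $u$ by $\eps^2u(\eps x,\eps^2t)$. The equation becomes $\cL u+(u^2)_{xx}=0$, and $[0,\eps^2]$ becomes $[0,1]$. The quadruple in Definition \ref{def:comp} becomes
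\[
\bigl(\eps^2f^e(\eps x),\ \eps^4g^e(\eps x),\ \eps^2k_1(\eps^2t),\ \eps^3k_2(\eps^2t)\bigr).
\]
Since $\lb\eps\xi\rb\ge\eps\lb\xi\rb$, its norm in $H^{-1/2}\times H^{-5/2}\times L^2\times H^{-1/2}$ is multiplied by at most $\eps$. By Lemmas \ref{free} and \ref{boundary}, the rescaled linear solution $w$ satisfies
\[
\|w\|_{Y^{-1/2}(\Omega_1)}\le C\eps R,\qquad \|w\|_{Y^s(\Omega_1)}\le C_{s,\eps}\|d\|_{\cD^s}.
\]
Take $\eps=\sqrt c\,(1+R)^{-1}$ with $c$ small. By Lemma \ref{duhamel}, $u\mapsto w+\cK(u,u)$ is a contraction on the ball of radius $2C\sqrt c$ in $Z^{-1/2}(\Omega_1)$. Its fixed point $u$ depends on $w$ in a Lipschitz manner. It lies in $Y^{-1/2}(\Omega_1)$, so it is a solution in the sense of Definition \ref{def:sol}.

Regularity now follows from the smoothing. If $u\in Z^r(\Omega_1)$ with $-\frac12\le r<4$, then $u-w=\cK(u,u)\in Y^{r+1/2}(\Omega_1)$, and hence $u\in Y^{\min\{s,r+1/2\}}(\Omega_1)$. After finitely many steps,
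\[
u\in Y^s(\Omega_1),\qquad u-w\in Y^\sigma(\Omega_1)\quad\text{for all }\sigma\le s+\tfrac12\text{ with }\sigma<\tfrac92.
\]
The norms are bounded in terms of $R$ and $\|d\|_{\cD^s}$. For a second solution $u'$ with linear part $w'$, the same steps applied to
\[
u-u'=w-w'+\cK(u+u',u-u')
\]
give the Lipschitz bounds. Undoing the scaling proves everything in Theorem \ref{main} except uniqueness.

\section{Uniqueness of Solutions}\label{uniqueness}

We stay in the rescaled variables. Let $u$ be the solution just constructed and $U\in Z^{-1/2}$ an extension of it. Let $u'$ be a solution on $[0,T']$, $T'\le1$, with the same data and with $u'-w\in L^\infty_tL^2_x$. Then $z=u'-u$, extended by zero outside $\Omega_{T'}$, belongs to $L^\infty_tL^2_x$.

We first show that $z\in Z^{-1/2}(\Omega_{T'})$. Put
\[
F=e^{-t}(2Uz+z^2),\qquad V=\eta e^t\,\cR\bigl(F(x,t)+F(-x,t)\bigr).
\]
By Lemma \ref{rough}, $V\in Z^{-1/2}\cap C_xL^2_t$. It vanishes for $t<0$, and $\cL V=\cL z$ in $\R^+\times(-\infty,T')$. For $\theta\in C_c^\infty(-\infty,1)$ the function $V^\theta$ is even. It is also $C^1$ on $\R$, because $F$ is locally integrable. So the Neumann trace of $V$ is zero. Therefore
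\[
z'=V-\eta W_b^t(V|_{x=0},0)\in Z^{-1/2}
\]
has zero Dirichlet and Neumann traces for $t<1$. Lemma \ref{linuniq} gives $z=z'$ in $\Omega_{T'}$.

Set $U'=U+z'$. By Lemma \ref{linuniq} again, $z=\cK(U+U',z)$ in $\Omega_{T'}$, so
\begin{equation}\label{eq:diff}
\|z\|_{Z^{-1/2}(\Omega_{T'})}\le C\|U+U'\|_{Z^{-1/2}}\|z\|_{Z^{-1/2}(\Omega_{T'})}.
\end{equation}
A further rescaling makes the first factor small. Indeed, let $m=\varrho^{1/2}\lb\xi\rb^{-1}\omega$. For $G\in Z^{-1/2}$ and $0<\delta\le1$,
\[
\|\delta^2G(\delta x,\delta^2t)\|_{Z^{-1/2}}=\|\delta^{1/2}m(\delta\xi,\delta^2\tau)\wh G(\xi,\tau)\|_{L^2}.
\]
We have $\omega(\delta\xi,\delta^2\tau)\le\omega(\xi,\tau)$. Treating $\delta\varrho\le1$ and $\delta\varrho\ge1$ separately, we also have $\delta^{1/2}(1+\delta\varrho)^{1/2}\lb\xi\rb\lesssim\varrho^{1/2}\lb\delta\xi\rb$. Hence $\delta^{1/2}m(\delta\xi,\delta^2\tau)\lesssim m(\xi,\tau)$, and the norm tends to zero with $\delta$ by dominated convergence.

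Now let $t_0$ be the largest time such that $z=0$ on $[0,t_0]$, and suppose $t_0<T'$. Then $z$ has zero Cauchy data at $t_0$. Translate $t_0$ to $0$ and rescale by a small $\delta$. This replaces $\eps$ by $\eps\delta$ and leaves $C$ unchanged. Then \eqref{eq:diff} shows that $z$ vanishes beyond $t_0$, a contradiction. This completes the proof of Theorem \ref{main}.

\section{Sharpness: Proof of Theorem \ref{sharp}}\label{sharpness}

In this section $\eps=1$. Fix an even function $\psi\ne0$ with $0\le\wh\psi\in C_c^\infty(-1,1)$, and let
\[
P_N(x,t)=\Re\,e^{-it\phi(D)}\bigl[e^{iNx}\psi\bigr].
\]
If $w$ solves the linear equation on $\R$, the \emph{data of $w$} are those of Definition \ref{def:comp} with $(f^e,g^e)=(w,w_t)|_{t=0}$ and $k_1=k_2=0$. For these data $W_0^t(d)=w$.

\subsection{Ill-posedness below $-\frac12$}

Let $w_N=RN^{1/2}P_N$, and let $d_N$ be its data. By Lemma \ref{free},
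\[
\|d_N\|_{\cD^{-1/2}}+\|\eta w_N\|_{L^\infty_xL^2_t}\lesssim R,\qquad \|d_N\|_{\cH^s}\lesssim RN^{s+1/2}\to0.
\]
By Theorem \ref{main}, the solutions $u_N=w_N+z_N$ exist on a common interval, and $\|z_N\|_{L^\infty_tL^2_x}\le C_R$. Choose a real $\varphi\in C_c^\infty(\R^+)$ with $c_0=\frac14\int\psi^2\varphi'>0$. Testing the equation for $z_N$ against $\varphi$ gives, uniformly in $N$,
\begin{equation}\label{eq:test}
\lb\partial_tz_N(t),\varphi\rb=-\int_0^t\lb w_N^2,\varphi''\rb\,dt'+O_R(t^{1/2}).
\end{equation}

Write $P_N=\Re[e^{i(Nx-N^2t)}\Psi_N(x-2Nt,t)]$, where
\[
\wh\Psi_N(\xi,t)=e^{-it(\phi(N+\xi)-N^2-2N\xi)}\wh\psi(\xi).
\]
For $0\le t\le1$ the functions $\Psi_N(\cdot,t)$ are bounded in the Schwartz class. They tend to $\psi$ as $t\to0$, uniformly in $N$. The part of $w_N^2$ oscillating at frequency $2N$ contributes $o(1)$ to \eqref{eq:test}. In the remaining part we substitute $t'=r/N$ and use dominated convergence. For each $t>0$,
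\[
\int_0^t\lb w_N^2,\varphi''\rb\,dt'\longrightarrow\frac{R^2}2\int_0^\infty\!\!\int\psi(x-2r)^2\varphi''(x)\,dx\,dr=-c_0R^2,
\]
and the left side is $O(R^2)$. Since $w_N$ and $\partial_tw_N$ tend to zero as distributions in $x$, we obtain
\[
\liminf\lb\partial_tu_N(t),\varphi\rb\ge c_0R^2-C_Rt^{1/2},\qquad
\liminf\lb u_N(t),\varphi\rb\ge c_0R^2t-C_Rt^{3/2}.
\]
Taking $R$ large and then $t$ small gives the lower bounds in (a).

It remains to adjust the data. The argument is unchanged if $w_N$ and $\varphi$ are translated to the right by any $x_N\ge0$. Take $x_N$ so large that deleting the boundary data, and cutting off the initial data to a compact subset of $\R^+$, changes $d_N$ by $o(1)$ in $\cH^0=\cD^0$. By Lipschitz dependence in $\cD^{-1/2}$ the lower bounds persist. This proves (a). The velocity is of the form $G_N'$ with $G_N\to0$ in $H^{s-1}$, and we may cut off $G_N$ instead. So the conclusion also holds for the data class of \cite{CT}.

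\subsection{Optimality of the smoothing}

\emph{The case $s+a\ge\frac92$.} Take $d=(rx\eta(x),0,0,r\eta(t))$ with $r>0$ small. By Lemma \ref{compat}, $d\in\cD^s$ for all $s<\frac92$. Thus $(u^2)_{xx}$ is continuous, and it equals $2r^2$ at the corner. Suppose that $z=u-W_0^t(d)\in C([0,T];H^{9/2})$, and put $z_\delta=\delta^{-4}z(\delta x,\delta^2t)$. On the unit square,
\[
\partial_t^2z_\delta+\partial_x^4z_\delta\to-2r^2\quad\text{uniformly as }\delta\to0.
\]
The $\dot H^{1/2}$ seminorm is dilation invariant, and $\|z(t)\|_{H^{9/2}}\to0$ as $t\to0$. So Poincar\'e's inequality gives $\partial_x^4z_\delta=m_\delta(t)+o(1)$ in $C([0,1];L^2(0,1))$, for some function $m_\delta$ of $t$ alone. Integrating twice in time,
\[
z_\delta=-r^2t^2-\int_0^t(t-t')m_\delta(t')\,dt'+o(1)
\]
in the same space. The main term does not depend on $x$. Testing $\partial_x^4z_\delta$ against a fixed bump function in $(0,1)$ therefore shows that $m_\delta\to0$ uniformly. Hence $z_\delta(\cdot,1)\to-r^2$ in $H^4(0,1)$. This contradicts $z(0,t)=0$.

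\emph{The case $a>\frac12$, $s<4$.} Let $\sigma=s+\frac12$, and let $d$ be the data of
\[
w=rN^{-s}P_N+rN^{-1/2}\cos(t\phi(D))\bigl[\psi(\cdot/N)\bigr],
\]
or of a translate of $w$. Then $\|d\|_{\cD^s}\lesssim r$. For small $r$ the contraction argument works in $Z^s(\Omega_1)$ without rescaling, and gives
\begin{equation}\label{eq:expand}
u-w=\cK(\eta w,\eta w)+O(r^3)\quad\text{in }Y^\sigma(\Omega_1).
\end{equation}
Let $V$ be the Duhamel term \eqref{eq:V} for $\cK(\eta w,\eta w)$. For $|\xi-N|\le2$ and $N$ large, only the cross term in $w^2$ contributes to its spatial Fourier transform:
\begin{gather*}
\wh V(\xi,t)=\frac{r^2N^{-\sigma}}{2\pi}\frac{\xi^2}{\phi(\xi)}\int\wh\psi\bigl(\xi-N-\tfrac yN\bigr)\wh\psi(y)J\,dy,\\
J=\int_0^t\sin\bigl((t-t')\phi(\xi)\bigr)e^{-it'\phi(\xi-y/N)}\cos\bigl(t'\phi(\tfrac yN)\bigr)\,dt'.
\end{gather*}
Write the sine as a difference of exponentials. One of the two terms is $O(N^{-2})$ after an integration by parts. In the other, $\phi(\xi)-\phi(\xi-y/N)=2y+O(N^{-1})$. Hence $J=\frac i2e^{-it\phi(\xi)}\int_0^te^{2it'y}dt'+O(N^{-1})$, and
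\[
|\wh V(\xi,t)|=\tfrac12r^2N^{-\sigma}\Bigl(\wh\psi(\xi-N)\Bigl|\int_0^t\psi(2t')\,dt'\Bigr|+O(N^{-1})\Bigr).
\]
Fix a small $t\in(0,T]$, so that the integral is not zero. By duality and density there is $\varphi_N\in C_c^\infty(\R)$ with
\[
|\lb V(t),\varphi_N\rb|\ge c_tr^2,\qquad\|\varphi_N\|_{H^{-\sigma}}\lesssim1,\qquad\|\varphi_N\|_{H^{-s-a}}\lesssim N^{\frac12-a}.
\]
Now translate $w$ and $\varphi_N$ far to the right. Since $V\in B^0$, the traces $(q_1,q_2)$ tend to zero in $H^{1/4}\times H^{-1/4}$, by the Riemann--Lebesgue lemma and dominated convergence. So the boundary term in \eqref{eq:K} tends to zero in $C_tL^2_x$. Then \eqref{eq:expand} yields $|\lb(u-w)(t),\varphi_N\rb|\ge\frac12c_tr^2-Cr^3$. For small fixed $r$ it follows that $\|(u-w)(t)\|_{H^{s+a}(\R^+)}\gtrsim N^{a-1/2}\to\infty$. This proves (b).

\subsection{The corner condition at $s=-\frac12$}

Suppose that $w$ solves the linear problem on $[0,T]$, $T\le1$, with data $d\in\cH^{-1/2}$. Choose any extensions $f^e,g^e$, and put $k_1=\chi(h_1-p_1)\in L^2$. Apply Lemma \ref{linuniq} to $w-W_R^t(f^e,g^e)-W_b^t(k_1,0)$, extended by zero to $t<0$. It shows that $h_2-p_2$ agrees on $(0,T)$ with an element of $H^{-1/2}_{\rm loc}(-\infty,T)$ supported in $t\ge0$. A partition of unity now produces $k_2$, so $d\in\cD^{-1/2}$. The converse was shown in Section \ref{linear}.

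For the nonlinear problem take $f=g=h_1=0$ and
\[
h_2(t)=\frac{r\,\eta(4t)}{t\log(1/t)},\qquad r>0.
\]
Then $h_2\in H^{-1/2}(\R^+)$, since $\log\log(1/|t|)$ is in $H^{1/2}$ near $0$. Suppose that $u$ is a solution, and extend it by zero to $t<0$. Let $\varphi=x^2\eta(x/\delta)$ and $\theta_\delta=\eta(t/\delta^2)$. Integration by parts in $x$ gives
\[
2(u^{\theta_\delta})'(0)=\iint u\,(\varphi\theta_\delta''+\varphi''''\theta_\delta)+\iint(u^2-u)\varphi''\theta_\delta.
\]
The factor $\varphi\theta_\delta''+\varphi''''\theta_\delta$ vanishes at $x=0$ and for $|t|>2\delta^2$. Its extension by zero to $x<0$ has $H^{1/2}_x$ norm $O(\delta^{-2})$. Since $u\in L^\infty_tH^{-1/2}_x$ and $u$ is locally square integrable, both integrals stay bounded as $\delta\to0$. On the other hand, for small fixed $\delta_0$,
\[
(u^{\theta_{\delta_0}})'(0)-(u^{\theta_\delta})'(0)=\int_0^\infty h_2(\theta_{\delta_0}-\theta_\delta)\,dt\to\infty.
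\]
This contradiction proves (c).

\section{Proofs of Estimates}\label{proofs}

\subsection{Proof of Lemma \ref{free}: The Free Evolution}

By \eqref{eq:weights}, the quantities $\varrho$, $\lb\xi\rb$ and $\lb\tau\rb^{1/2}$ are comparable up to powers of $\lambda$. Cauchy--Schwarz and \eqref{eq:sections} therefore give
\begin{equation}\label{eq:Xsm}
\|u\|_{Y^s}\lesssim\|\lb\xi\rb^s\lambda^{m}\wh u\|_{L^2}
\end{equation}
for $m=m(s)$ large. The space-time Fourier transform of $\eta W_R^t(f,g)$ is bounded by $C_m\lambda^{-m}(|\wh f|+\lb\xi\rb^{-2}|\wh g|)$ for every $m$. For $|\xi|\ge1$ this follows from $\phi=\xi^2+O(1)$. For $|\xi|\le1$ it holds because $\eta\cos(t\phi)$ and $\eta\sin(t\phi)/\phi$ are bounded in the Schwartz class. The lemma follows.

\subsection{Proof of Lemma \ref{boundary}: The Boundary Operator}

Let $n=\lb\tau\rb^{1/2}$. As $\tau\to+\infty$, uniformly in $\eps$,
\[
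\alpha_+=i\sqrt\tau+\frac{2-i\eps^2}{4\sqrt\tau}+O(\tau^{-3/2}),\qquad \alpha_-=\sqrt\tau+O(\tau^{-1/2}).
\]
Changing the sign of $\tau$ conjugates the roots and exchanges them. Bounded $\tau$ are handled by compactness in $(\tau,\eps)$, $0\le\eps\le1$. Thus for each $\tau$ there is an oscillatory root $\alpha$ and a decaying root $\beta$ with
\[
\Re\alpha\approx n^{-1},\quad\bigl||\Im\alpha|-|\tau|^{1/2}\bigr|\lesssim n^{-1},\qquad \Re\beta\approx n,\quad|\Im\beta|\lesssim1.
\]
Also $|\alpha_+-\alpha_-|\approx n$, so $\|n^{s+1/2}c_\pm\|_{L^2}$ is bounded by the right side of the lemma. It suffices to estimate $e^{-t}W_b^t$ in $Y^s$. Its Fourier transform is $\sum c_\pm\wh E_\pm$, where
\[
\wh E_\pm(\xi,\tau)=\frac1{\Re\alpha_\pm}\wh\Theta\Bigl(\frac{\xi+\Im\alpha_\pm}{\Re\alpha_\pm}\Bigr).
\]

For the oscillatory root we use $\lambda\lesssim\bigl(1+n\bigl||\xi|-|\tau|^{1/2}\bigr|\bigr)^2$. It gives $|\wh E|\lesssim_m n\lambda^{-m}$ for all $m$. By \eqref{eq:weights} and \eqref{eq:sections}, $\int\lb\xi\rb^{2s}\lambda^{2m}|\wh E|^2d\xi\lesssim n^{2s+1}$. Now apply \eqref{eq:Xsm}.

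For the decaying root, the vanishing moments of $\Theta$ give
\[
|\wh E|\lesssim_m n^{-1}(\lb\xi\rb/n)^3\lb\xi/n\rb^{-m}.
\]
Since $\omega\le\varrho\approx n\lb\xi/n\rb$, we get
\[
\int\varrho^{2s+2}\lb\xi\rb^{-2}\omega^2|\wh E|^2\,d\xi\lesssim n^{2s+1},\qquad n^{s-\frac12}\int\varrho|\wh E|\,d\xi\lesssim n^{s+\frac12}.
\]
These are the $Z^s$ and $B^s$ bounds. The $A^s$ bound amounts to the boundedness from $L^2_\tau$ to $L^2_\xi$ of the kernel
\[
\lb\xi\rb^{s-2}\varrho^2|\wh E|\,n^{-s-\frac12}\lesssim\lb\xi\rb^{s+1}n^{-s-\frac52}\lb\xi/n\rb^{2-m}.
\]
On the block $\lb\xi\rb\approx K$, $n\approx N$, its Hilbert--Schmidt norm is $\lesssim(K/N)^{s+3/2}\lb K/N\rb^{2-m}$. Schur's test finishes the proof.

\subsection{Standard Convolution Estimates}

For a function $F$ of $\zeta=(\xi,\tau)$ write
\[
[F]=\sum_LL^{1/2}\|F\|_{L^2(L\le\lambda<2L)}.
\]
All norms in the next lemma are invariant under $\zeta\mapsto-\zeta$.

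\begin{lemma}\label{standard}
Let $F$ be supported in $\{\varrho\approx N\}$.
\begin{enumerate}
\item[(i)] $[F]+\|F\|_{L^2_\xi L^1_\tau}+N^{1/2}\|F\|_{L^2_\tau L^1_\xi}\lesssim\|\omega F\|_{L^2}$.
\item[(ii)] If $G$ is supported in $\{\lambda\lesssim L\}$, then $[G]\lesssim L^{b-1/2}\|\lambda^{1-b}G\|_{L^2}$.
\item[(iii)] For every $G$, $\ \|\mathcal F^{-1}G\|_{L^4}\lesssim\|\lambda^{1-b}G\|_{L^2}\le\|\omega G\|_{L^2}$.
\item[(iv)] If $G$ is supported in $\{|\xi|\ll N\}$, then $\|F*G\|_{L^2}\lesssim N^{-1/2}[F][G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Cauchy--Schwarz, \eqref{eq:sections} and $\sum_{L\lesssim N^2}(L^{1-2b}+LN^{-2})\lesssim1$. Part (ii) is a geometric sum.

For (iii), let $G$ be supported in $\{\lambda\approx L\}$. The Strichartz estimate $\|e^{\pm it\partial_x^2}f\|_{L^6_{x,t}}\lesssim\|f\|_{L^2}$ gives $\|\mathcal F^{-1}G\|_{L^6}\lesssim L^{1/2}\|G\|_{L^2}$. Interpolation with Plancherel's theorem gives the factor $L^{3/8}$ in $L^4$. We can sum in $L$ because $1-b>\frac38$.

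For (iv), let $F$ and $G$ be supported in $\{\lambda\approx L_1\}$ and $\{\lambda\approx L_2\}$. By Cauchy--Schwarz it suffices to show, for each $\zeta$, that the set of $\zeta_2\in\operatorname{supp}G$ with $\zeta-\zeta_2\in\operatorname{supp}F$ has measure $\lesssim L_1L_2/N$. If $L_1\gtrsim N^2$, the trivial bound $NL_2$ is enough. Otherwise $|\xi-\xi_2|\approx N$. For fixed $\xi_2$, the variable $\tau_2$ lies in a set of measure $\lesssim\min\{L_1,L_2\}$. Moreover, for some choice of signs,
\[
|\tau\pm\xi_2^2\pm(\xi-\xi_2)^2|\lesssim\max\{L_1,L_2\}.
\]
The function inside the absolute value has derivative of size $N$ on the interval $|\xi_2|\ll N$. So $\xi_2$ lies in a set of measure $\lesssim\max\{L_1,L_2\}/N$.
\end{proof}

\subsection{Proof of Lemma \ref{bilinear}: The Bilinear Estimate}

By density we may take $u,v$ to be Schwartz functions. Put $\sigma=s+\frac12\ge0$ and $\|F\|_*=\|\varrho\lb\xi\rb^{-1}\omega F\|_{L^2}$, so that $\|F\|_*\ge\|\omega F\|_{L^2}$. Let $F_N$ and $G_N$ be the restrictions of $|\wh u|$ and $|\wh v|$ to $\{N\le\varrho<2N\}$, and set
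\[
a_N=N^s\|F_N\|_*,\qquad a'_N=N^s\|G_N\|_*.
\]
Then $\|a\|_{\ell^2}\approx\|u\|_{Z^s}$ and $\|a'\|_{\ell^2}\approx\|v\|_{Z^s}$. By symmetry it suffices to consider $F_N*G_K$ with $K\le N$. We write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the variable of $F_N$, and $\lambda_j=\lambda(\zeta_j)$.

Since the symbol of $\cR$ has size $\xi^2/(\lambda\varrho^2)$,
\begin{equation}\label{eq:ZA1}
\|\cR H\|_{Z^\sigma}+\|\cR H\|_{A^\sigma}\lesssim
\Bigl\|\varrho^\sigma\frac{|\xi|\,\omega}{\varrho\lambda}\wh H\Bigr\|_{L^2}
+\Bigl\|\varrho^\sigma\frac{\xi^2}{\lb\xi\rb^2\lambda}\wh H\Bigr\|_{L^2_\xi L^1_\tau}.
\end{equation}
By $\omega\le\lambda^b$, Cauchy--Schwarz in $\tau$ and \eqref{eq:sections}, the right side is at most a constant times
\begin{equation}\label{eq:ZA2}
\bigl\|\varrho^\sigma|\xi|\lb\xi\rb^{-1}\lambda^{b-1}\wh H\bigr\|_{L^2}.
\end{equation}

\smallskip
\noindent\textbf{Case 1.} \emph{The $Z^\sigma$ and $A^\sigma$ norms for $K\ll N$.}
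Here $\varrho(\zeta)\approx N$. We claim that
\begin{equation}\label{eq:HL}
\|\lambda^{b-1}(F_N*G_K)\|_{L^2}\lesssim N^{-1/2}\bigl(K^{2b-2}+N^{-1/2}\bigr)\|F_N\|_*\|G_K\|_*.
\end{equation}
Granting this, \eqref{eq:ZA2} bounds the contribution of a fixed $N$ by
\[
a_N\sum_{K\ll N}K^{1/2}\bigl(K^{-4/5}+N^{-1/2}\bigr)a'_K\lesssim a_N\|a'\|_{\ell^2}.
\]
These contributions are almost orthogonal in \eqref{eq:ZA2}, which gives the desired bound.

To prove \eqref{eq:HL}, write $F=F_N$, $G=G_K$, and normalize $\|F\|_*=\|G\|_*=1$. By duality we must bound
\[
I=\iint F(\zeta_1)G(\zeta_2)\Psi(\zeta_1+\zeta_2)\,d\zeta_1d\zeta_2,
\]
where $\Psi\ge0$ is supported in $\{\varrho\approx N\}$ and $\|\lambda^{1-b}\Psi\|_{L^2}=1$. In each subcase the three functions are restricted to the region under discussion.

\noindent\textbf{Case 1a.} $\lambda\ge K^2$. Then $\|\Psi\|_{L^2}\le K^{2b-2}$. Lemma \ref{standard}(i) and (iv) give $I\lesssim N^{-1/2}K^{2b-2}$.

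\noindent\textbf{Case 1b.} $\lambda<K^2\le\lambda_1$. Then $\|F\|_{L^2}\le K^{-1}$ and $[\Psi]\lesssim K^{2b-1}$. Apply (iv) to $\Psi$ and the reflection of $G$. Again $I\lesssim N^{-1/2}K^{2b-2}$.

\noindent\textbf{Case 1c.} $\lambda,\lambda_1<K^2$. Then $|\xi|\approx|\xi_1|\approx N$, and
\[
N|\xi_2|\approx|\xi^2-\xi_1^2|\le\lambda+\lambda_1+|\tau_2|\lesssim K^2.
\]
So $|\xi_2|\lesssim\kappa:=K^2/N\ll K$. By \eqref{eq:weights}, $\lambda_2\approx K^2$ and $\omega(\zeta_2)\approx K$. The factor $\varrho\lb\xi\rb^{-1}$ in the norm of $G$ now gives
\[
\|G\|_{L^2}\lesssim\lb\kappa\rb K^{-2}.
\]
If $\kappa\ge1$, we apply (iii) to $F$ and $\Psi$ and obtain $I\lesssim\kappa K^{-2}=N^{-1}$. If $\kappa<1$, Young's inequality gives
\[
I\le\|F\|_{L^2_\xi L^1_\tau}\|G\|_{L^1_\xi L^2_\tau}\|\Psi\|_{L^2}\lesssim\kappa^{1/2}K^{-2}=N^{-1/2}K^{-1}.
\]
This proves \eqref{eq:HL}.

\smallskip
\noindent\textbf{Case 2.} \emph{The $Z^\sigma$ and $A^\sigma$ norms for $K\approx N$.}
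Here $\varrho(\zeta)\lesssim N$. Normalize $F=F_N$ and $G=G_K$ as before. It suffices to bound the right side of \eqref{eq:ZA1}, with $\wh H=F*G$ and without the factor $\varrho^\sigma$, by $CN^{-1}$. Indeed, the pair $(N,K)$ then contributes at most $N^{\sigma-1-2s}a_Na'_K\le a_Na'_K$, which is summable. Let $c_1>0$ be a small constant.

\noindent\textbf{Case 2a.} $\lambda\ge c_1N|\xi|$. Since $\omega\le\varrho$, the first weight in \eqref{eq:ZA1} is $\lesssim N^{-1}$, and $\|F*G\|_{L^2}\lesssim1$ by (iii). By (i), the second term is at most a constant times
\[
N^{-1}\bigl\||\xi|\lb\xi\rb^{-2}\bigr\|_{L^2}\|F*G\|_{L^\infty_\xi L^1_\tau}\lesssim N^{-1}\|F\|_{L^2_\xi L^1_\tau}\|G\|_{L^2_\xi L^1_\tau}\lesssim N^{-1}.
\]

In the region $\lambda<c_1N|\xi|$ we use \eqref{eq:ZA2}. By duality we must bound
\[
I=\iint\frac{|\xi|}{\lb\xi\rb}F(\zeta_1)G(\zeta_2)\Psi(\zeta)\,d\zeta_1d\zeta_2,\qquad\|\lambda^{1-b}\Psi\|_{L^2}=1.
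\]
By symmetry we may assume $\lambda_1\ge\lambda_2$.

\noindent\textbf{Case 2b.} $\lambda<c_1N|\xi|$ and $\lambda_1\ge c_1N^2$. Then $\|F\|_{L^2}\lesssim N^{-1}$. Applying (iii) to $G$ and $\Psi$ gives $I\lesssim N^{-1}$.

\noindent\textbf{Case 2c.} $\lambda<c_1N|\xi|$ and $\lambda_1<c_1N^2$. Then $|\xi_1|\approx|\xi_2|\approx N$. For some choice of signs,
\[
\lambda+\lambda_1+\lambda_2\ge|\xi^2\pm\xi_1^2\pm\xi_2^2|\ge2\min\{|\xi_1\xi_2|,|\xi\xi_1|,|\xi\xi_2|\}\gtrsim N|\xi|.
\]
For small $c_1$ this forces $\lambda_1\gtrsim N|\xi|$, and hence $|\xi|\lesssim c_1N\ll N$. Localize to $|\xi|\approx\kappa$, where $\kappa\in2^{\mathbb Z}$ and $\kappa\le N$. On this piece
\[
\|F\|_{L^2}\lesssim(N\kappa)^{-b}+N^{-1},\qquad[\Psi]\lesssim(N\kappa)^{b-1/2}.
\]
Apply (iv) to $G$ and the reflection of $\Psi$, and sum:
\[
I\lesssim\sum_{\kappa\le N}\min\{\kappa,1\}\bigl(N^{-1}\kappa^{-1/2}+N^{b-2}\kappa^{b-1/2}\bigr)\lesssim N^{-1}+N^{2b-5/2}\lesssim N^{-1}.
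\]

\smallskip
\noindent\textbf{Case 3.} \emph{The $B^\sigma$ norm.}
Where $\xi^2\lesssim\lb\tau\rb$, this norm is controlled by the $Z^\sigma$ norm. Where $\xi^2\gg\lb\tau\rb$, its weight multiplied by the symbol of $\cR$ has size $\lb\tau\rb^{\frac{2\sigma-1}4}\varrho^{-1}$. By (i),
\[
\|F_N*G_K\|_{L^\infty_\tau L^1_\xi}\le\|F_N\|_{L^2_\tau L^1_\xi}\|G_K\|_{L^2_\tau L^1_\xi}\lesssim(NK)^{-\sigma}a_Na'_K.
\]
The $L^2$ norm of $\lb\tau\rb^{\frac{2\sigma-1}4}$ over $|\tau|\lesssim M^2$ is $\approx M^{\sigma+1/2}$. So the dyadic shell $\varrho\approx M$ contributes at most $M^{\sigma-1/2}(NK)^{-\sigma}a_Na'_K$. If $K\ll N$, then $M\approx N$, and we get $N^{-1/2}a_Na'_K$. If $K\approx N$, the sum over $M\lesssim N$ is $\lesssim a_Na'_K$. Both bounds are summable. This completes the proof.

\subsection{Proof of Lemma \ref{duhamel}: The Duhamel Term}

Let $\sigma=s+\frac12\in[0,\frac92)$. By Lemmas \ref{bilinear} and \ref{free}, $\|V\|_{Y^\sigma}\lesssim\|u\|_{Z^s}\|v\|_{Z^s}$. We claim that
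\begin{equation}\label{eq:q}
\|\chi q_1\|_{H^{\frac{2\sigma+1}4}}+\|\chi q_2\|_{H^{\frac{2\sigma-1}4}}\lesssim\|u\|_{Z^s}\|v\|_{Z^s}.
\end{equation}
Without the factor $\chi$, this is contained in the $B^\sigma$ bound. For $i,j\in\{0,1\}$ with $i+2j<\sigma-\frac12$, the function $\partial_x^i\partial_t^jV$ is continuous by the $A^\sigma$ bound, and it vanishes at $t=0$. Thus $q_{i+1}^{(j)}(0)=0$. As $\sigma<\frac92$, these are exactly the conditions required in Lemma \ref{char}. This proves \eqref{eq:q} for $s\notin\{0,1,2,3\}$.

The map $(u,v)\mapsto(\chi q_1,\chi q_2)$ is bilinear and does not depend on $s$. The spaces $Z^s$ are weighted $L^2$ spaces and form a complex interpolation scale, as do the Sobolev spaces. The four remaining values of $s$ therefore follow by bilinear complex interpolation \cite[Theorem 4.4.1]{BL}. Lemma \ref{boundary} now gives the bound for $\cK$, and Lemma \ref{explicit} gives the equation and the data.

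\subsection{Proof of Lemma \ref{rough}: Products with an $L^2$ Function}

Since $|\wh{\cR F}|\lesssim\xi^2\lambda^{-1}\varrho^{-2}|\wh F|$, Cauchy--Schwarz and \eqref{eq:sections} give
\[
\|\cR F\|_{Z^{-1/2}}+\|\wh{\cR F}\|_{L^2_\tau L^1_\xi}\lesssim\|\varrho^{-1/2}\lambda^{b-1}\wh F\|_{L^2}.
\]
By duality it suffices to bound $\iint F\psi$ for Schwartz functions $\psi$ with $\|\varrho^{1/2}\lambda^{1-b}\wh\psi\|_{L^2}=1$. Decompose $u=\sum u_N$ and $\psi=\sum\psi_K$ according to the dyadic size of $\varrho$. The sequences $a_N=N^{-1/2}\|\omega\wh u_N\|_{L^2}$ and $e_K=K^{1/2}\|\lambda^{1-b}\wh\psi_K\|_{L^2}$ are in $\ell^2$.

By Lemma \ref{standard}(iii) and Bernstein's inequality, $\|\psi_K\|_{L^4_tL^\infty_x}\lesssim K^{-1/4}e_K$. Since $z^2\in L^{4/3}_tL^1_x$, this settles $F=z^2$.

For $F=uz$ it is enough to bound $\|u\psi\|_{L^2}$. If $N\lesssim K$, part (iii) gives $\|u_N\psi_K\|_{L^2}\lesssim(N/K)^{1/2}a_Ne_K$, which is summable by Schur's test. If $N\gg K$, parts (ii) and (iv) give $\|u_N\psi_K\|_{L^2}\lesssim a_NK^{2b-3/2}e_K$. For fixed $K$ these terms are almost orthogonal in $N$, and the sum over $K$ converges because $2b<\frac32$.

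\section{Appendix}

\subsection{Proof of Lemma \ref{explicit}: The Boundary Formula}

The functions $\alpha_\pm$ are analytic for $\Re\mu>\frac12$. They satisfy $\alpha_+\alpha_-=\mu$ and $\alpha_+^2+\alpha_-^2=\eps^2$, so they are roots of $\alpha^4-\eps^2\alpha^2+\mu^2=0$. No root is purely imaginary when $\Re\mu>0$, and $\Re\alpha_\pm>0$ for real $\mu$. Hence $\Re\alpha_\pm>0$ throughout.

For $x\ge0$ we have $E_\pm=e^{-\alpha_\pm x}$, which gives $\cL w=0$. The identities $c_++c_-=\wt k_1$ and $-\alpha_+c_+-\alpha_-c_-=\wt k_2$ give the boundary values. Finally, $\sum c_\pm e^{-\alpha_\pm x}$ is analytic and polynomially bounded in $\Re\mu\ge1$. Its inverse Laplace transform therefore vanishes for $t<0$.

\subsection{Proof of Lemma \ref{linuniq}: Linear Uniqueness}

For $\theta\in C_c^\infty(-\infty,T)$ we have $w^\theta\in H^{-1/2}(\R^+)$ and $(\partial_x^4-\eps^2\partial_x^2)w^\theta=-w^{\theta''}$. By iterating the regularity theory for this ordinary differential equation, $w^\theta\in H^k(\R^+)$ for every $k$, with continuous dependence on $\theta$. So the traces $\gamma_j$ are distributions.

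Fix $\theta$, and let $y(x,\tau)$ be the Fourier transform of $\theta w$ in time. From $\cL(\theta w)=\partial_t(2\theta'w)-\theta''w$ we get
\[
\ell y:=(\partial_x^4-\eps^2\partial_x^2-\tau^2)y=i\tau y_1+y_2.
\]
Let $M(\tau)$ be the sum of the $H^{-1/2}(\R^+)$ norms of $y,y_1,y_2$. Then $M\in L^2(\R)$ by Plancherel's theorem. Let $|\tau|\ge1$ and $n=|\tau|^{1/2}$. Suppose that $\varphi\in C_c^\infty[0,\infty)$ satisfies $\varphi(0)=\varphi'(0)=(\ell\varphi)(0)=0$. Green's formula gives
\begin{equation}\label{eq:green}
|y(0)\varphi'''(0)-y'(0)\varphi''(0)|\lesssim M(\tau)\bigl(\|\ell\varphi\|_\circ+n^2\|\varphi\|_\circ\bigr).
\end{equation}
Here $\|\cdot\|_\circ=\|\cdot\|_{L^2}^{1/2}\|\cdot\|_{H^1}^{1/2}$, which dominates the $H^{1/2}(\R)$ norm of the zero extension of a function in $H^1_0(\R^+)$.

First take $\varphi=x^3\eta(nx)$. Then \eqref{eq:green} reads $|y(0)|\lesssim nM(\tau)$, so $\theta\gamma_1\in H^{-1/2}(\R)$. No nonzero distribution supported at a point lies in $H^{-1/2}$. Therefore, if $\gamma_1$ vanishes on $(0,T)$, it vanishes identically, and $y(0)=0$.

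Next let $\kappa_1,\kappa_2\approx n$ be the positive solutions of $\kappa_1\kappa_2=|\tau|$ and $\kappa_2^2-\kappa_1^2=\eps^2$. Take
\[
\varphi=\eta(x/n)\Bigl(\cos\kappa_1x-\frac{\kappa_2}{\kappa_1}\sin\kappa_1x-e^{-\kappa_2x}\Bigr).
\]
The bracket is annihilated by $\ell$ and vanishes to second order at $0$, and $|\varphi''(0)|\approx n^2$. The function $\ell\varphi$ is supported in $[n,2n]$, where it is $O(n^2)$ and its derivative is $O(n^3)$. Hence $\|\ell\varphi\|_\circ\lesssim n^3$, and similarly $\|\varphi\|_\circ\lesssim n$. Now \eqref{eq:green} gives $|y'(0)|\lesssim nM(\tau)$, that is, $\theta\gamma_2\in H^{-1/2}(\R)$.

If $\gamma_2$ also vanishes on $(0,T)$, then it too vanishes identically. The mollifications of $w$ in time are then smooth solutions with values in every $H^k(\R^+)$. They have zero boundary values and vanish for sufficiently negative $t$. They conserve the energy $\int_0^\infty(|w_t|^2+\eps^2|w_x|^2+|w_{xx}|^2)\,dx$, so they are zero. Hence $w=0$.

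\subsection{Proof of Lemma \ref{compat}: Compatible Data}

For any extensions, Lemma \ref{free} bounds $p_1$ and $p_2$ in the spaces of $h_1$ and $h_2$. It also shows that $p_1(0)=f(0)$, $p_2(0)=f'(0)$, $p_1'(0)=g(0)$ and $p_2'(0)=g'(0)$ in the stated ranges of $s$. The listed conditions are therefore necessary. If they hold, Lemma \ref{char} allows us to take $k_j=\chi(h_j-p_j)$, with the required bounds.

Now let $s=-\frac12$, $g\in\wt H^{-5/2}$ and $h_2\in\wt H^{-1/2}$. Take $k_1=\chi(h_1-p_1)\in L^2$, with the even extension $g^e(x)=g(x)+g(-x)$. This extension does not contribute to $p_2$, so $p_2\in H^{-1/2}(\R)$ is an even function of $t$. The map $\theta\mapsto\theta(|\cdot|)$ is bounded on $L^2$ and on $H^1$, and hence on $H^{1/2}$. Thus $\lb k,\theta\rb=\frac12\lb p_2,\theta(|\cdot|)\rb$ defines an element $k\in\wt H^{-1/2}$ which equals $p_2$ on $\R^+$. We take $k_2=h_2-k$.

\end{document}
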